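\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inn}{\mathcal{I}nn}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
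\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A quadratic algebra and the \texorpdfstring{$\E_\infty$}{E-infinity}-Spin orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aretz's theorem that the $KO$-linear $J$-homomorphism and the graded $K$-theory of Clifford algebras agree as symmetric monoidal functors, and we deduce the $\E_\infty$-orientation $M\Spin\to KO$. No coherence data are constructed by hand. The monoidal transformations between the two functors are the augmentations of a commutative $KO$-algebra of rank two, and a calculation with $\Cl_1$ and $\Cl_2$ shows that this algebra is $KO\times KO$. It also follows that the comparison is unique up to the antipodal map.
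\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rapid Summary}
Aretz~\cite{Aretz} derives the $\E_\infty$-Spin orientation of $KO$ from an equivalence
\begin{equation}\label{eq:main}
    S^V\otimes KO\simeq K^{\gr}_{\Cl(V)}
\end{equation}
which is natural and symmetric monoidal in the inner product space $V$. A natural map $u$ from left to right is easy to write down. The work lies in making it symmetric monoidal. We show that this step is automatic, starting from two observations.
\begin{enumerate}
    \item[(a)] There is a commutative $KO$-algebra $A$ such that natural transformations between the two sides of \eqref{eq:main} are module maps $A\to KO$, and monoidal transformations are algebra maps $A\to KO$.
    \item[(b)] Since $S^V$ is the unreduced suspension of the space of isometric embeddings $\R\to V$, the module $A$ is free of rank two.
\end{enumerate}
The discriminant of the quadratic ring $\pi_0A$ is congruent to $1$ modulo $4$. It is also the degree of $u$ at $V=\R^2$, which is a Maslov index equal to $\pm1$. So the discriminant is $1$, the ring is $\Z\times\Z$, and $u$ is the localization of $A$ at an idempotent. Such a localization is always an $\E_\infty$-map.

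\subsection{Linear Overview}
Let $\Inn$ be the $\infty$-category of finite-dimensional real inner product spaces and isometric embeddings, symmetric monoidal under $\oplus$. Put $J(V)=\Sigma^\infty S^V$, and $J_R=J\otimes R$ for an $\E_\infty$-ring $R$. If $u$ is a transformation out of $J_R$, we write $\bar u$ for its composite with the antipodal map $J_R(-\id)$.

Section~\ref{sec:rigidity} contains the argument just outlined. It involves no $K$-theory.

\begin{introtheorem}[Theorem~\ref{thm:rigidity}]\label{thm:A}
Let $R$ be an $\E_\infty$-ring with $\pi_0R=\Z$ and let $F:\Inn\to\Mod(R)$ be symmetric monoidal. Let $u:J_R\to F$ be a natural transformation of the underlying functors which is the unit of $F$ at $0$ and an equivalence at $\R$ and $\R^2$. Then $u$ is an equivalence, and the space of monoidal transformations $J_R\to F$ consists of two contractible components, lying over $u$ and $\bar u$.
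\end{introtheorem}

Section~\ref{sec:transformation} checks the hypotheses for the graded $K$-theory $K^{\gr}$ of Aretz and Stehouwer~\cite{AS}, which is defined on the Morita $\infty$-category $\Bim=\Bim(\mathrm{sBan}_\R)_\infty$ of real super Banach algebras. The outcome is \cite[Thm.~B]{Aretz}, with a uniqueness statement added.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{thm:B}
The square of lax symmetric monoidal functors
\[
\begin{tikzcd}
    \Inn \ar[r,"J"]\ar[d,"\Cl"'] & \Sp \ar[d,"\otimes KO"]\\
    \Bim \ar[r,"K^{\gr}"'] & \Mod(KO)
\end{tikzcd}
\]
commutes up to a monoidal equivalence. Up to contractible choice there are exactly two such equivalences, and they differ by the antipodal map.
\end{introtheorem}

In Section~\ref{sec:applications} the orientations follow by a connectivity argument.

\begin{corollary*}[Theorem~\ref{thm:orientation}]
There are $\E_\infty$-ring maps $M\Spin\to KO$ and $M\Spin^c\to KU$.
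\end{corollary*}

\subsection{Related Work}
The orientation is due to Atiyah, Bott and Shapiro~\cite{ABS}. Joachim~\cite{Joachim} made it $\E_\infty$ using operator algebras, and Ando, Hopkins and Rezk~\cite{AHR} did so by obstruction theory.

The existence statement in Theorem~\ref{thm:B}, and the idea of deducing the orientation from it, are due to Aretz. His proof is the only earlier one we know. It builds a monoidal structure on $J$ from the Smith ideal that underlies the product on $K^{\gr}$, and then constructs a map of Smith ideals. This needs a coherently monoidal theory of mapping spaces and duals, developed through twisted arrow categories and monoidal straightening in \cite[App.~A]{Aretz}. Our proof omits these steps, and also the identification of the fiber of the stable Clifford functor with $B\Spin$. From his proof we keep the underlying map $u$ and the calculation in dimension one, both of which are given in full below. Like him, we take from \cite{AS} the functor $K^{\gr}$ and the fact that it is strong monoidal on Clifford algebras. We never use how its product is constructed.

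Our tools are classical. Lemma~\ref{lem:algebra} is an $\infty$-categorical form of the Tannakian fact that tensor morphisms between fiber functors are represented by a commutative algebra~\cite[Sec.~3]{DM}. The cofiber sequence \eqref{eq:cofiber} is basic to orthogonal calculus~\cite{Weiss}. That \'etale or separable algebras carry no hidden coherence data is a known principle~\cite[Sec.~7.5]{HA}, \cite{Ramzi}, of which we need only the case of an idempotent. The calculation in dimension two is a form of Wood's cofiber sequence~\cite{Wood}, read through Arnold's description of the Maslov index~\cite{Arnold}. Carmeli and Luecke~\cite{CL} also use the functoriality of $S^V$ in embeddings, with Day convolution, to produce $\E_\infty$-orientations; their targets are Tate constructions. We know of no earlier occurrence of Theorem~\ref{thm:A}.

\subsection{AI usage disclosure}
This note was written by an AI language model.

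\subsection{Conventions}
We work with $\infty$-categories as in \cite{HTT,HA}. A symmetric monoidal functor is strong unless it is called lax. A \emph{monoidal transformation} is a morphism of lax symmetric monoidal functors. We write $\Nat^\otimes$ for the space of these and $\Nat$ for the space of all natural transformations. Tensor products of $R$-modules are taken over $R$.

The functor $J$ may carry any symmetric monoidal structure whose unit is the identity of $S^0$. For instance, one may take the usual one given by $S^V\wedge S^W\cong S^{V\oplus W}$, or the one of \cite[Sec.~3.1]{Aretz}.

\section{Rigidity}\label{sec:rigidity}

\subsection{The algebra of transformations}
Fix an $\E_\infty$-ring $R$. The functors $h_U=\Sigma^\infty_+\Inn(U,-)\otimes R$ generate $\Fun(\Inn,\Mod(R))$ under colimits and shifts, and $\Nat(h_U,X)\simeq\Omega^\infty X(U)$ by the Yoneda lemma. We use three standard facts.
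\begin{enumerate}
    \item[(H1)] Day convolution $\circledast$ is a symmetric monoidal structure on $\Fun(\Inn,\Mod(R))$ which preserves colimits in each variable. Its unit is $h_0$, and $h_U\circledast h_V\simeq h_{U\oplus V}$. Lax symmetric monoidal functors from $\mathcal C$ to this category are the same as lax symmetric monoidal functors $\mathcal C\times\Inn\to\Mod(R)$. In particular its commutative algebras are the lax symmetric monoidal functors on $\Inn$ \cite[Sec.~2.2.6]{HA}, \cite[Sec.~3]{Nikolaus}.
    \item[(H2)] Suppose that a lax symmetric monoidal functor has a left adjoint $L$, and that the induced maps $L\mathbf 1\to\mathbf 1$ and $L(X\otimes Y)\to LX\otimes LY$ are equivalences. Then the adjunction lifts to commutative algebras \cite[Cor.~7.3.2.12, Rem.~7.3.2.13]{HA}.
    \item[(H3)] For a commutative $R$-algebra $A$ and $x\in\pi_0A$ there is a commutative $A$-algebra $A[x^{-1}]$ with homotopy groups $(\pi_*A)[x^{-1}]$. The space of $R$-algebra maps out of it is the union of those components of the space of $R$-algebra maps out of $A$ which invert $x$ \cite[Sec.~7.5]{HA}.
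\end{enumerate}

\begin{lemma}\label{lem:algebra}
Let $F:\Inn\to\Mod(R)$ be symmetric monoidal with dualizable values. There are a commutative $R$-algebra $A$ and a monoidal transformation $\theta:J_R\to F\otimes A$ such that $\lambda\mapsto(1\otimes\lambda)\circ\theta$ defines equivalences
\[
    \Map_{\Mod(R)}(A,M)\simeq\Nat(J_R,F\otimes M),\qquad
    \Map_{\CAlg(R)}(A,R)\simeq\Nat^\otimes(J_R,F),
\]
the first for every $R$-module $M$.
\end{lemma}

\begin{proof}
The functor $\Phi:\Mod(R)\to\Fun(\Inn,\Mod(R))$, $M\mapsto F\otimes M$, is lax symmetric monoidal by (H1). It preserves colimits, and it preserves limits because each $F(V)$ is dualizable. Hence it has a left adjoint $L$ \cite[Cor.~5.5.2.9]{HTT}.

By the Yoneda lemma $Lh_U=F(U)^\vee$, and the unit $h_U\to\Phi Lh_U$ classifies the coevaluation in $F(U)\otimes F(U)^\vee$. The maps
\[
    Lh_0\to R,\qquad L(h_U\circledast h_V)\to Lh_U\otimes Lh_V
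\]
are therefore the transposes of the structure maps $R\to F(0)$ and $F(U)\otimes F(V)\to F(U\oplus V)$, so they are equivalences. Both $L(X\circledast Y)$ and $LX\otimes LY$ commute with colimits and shifts in each variable, so (H2) applies. Take $A=LJ_R$ and let $\theta$ be the unit of the adjunction.
\end{proof}

\subsection{The \texorpdfstring{$J$}{J}-homomorphism}
The space $\Inn(\R,V)$ is the unit sphere $S(V)$, and $\Inn(0,V)$ is a point. Thus the natural cofiber sequence $S(V)_+\to S^0\to S^V$ gives a cofiber sequence of functors
\begin{equation}\label{eq:cofiber}
    h_\R\longrightarrow h_0\longrightarrow J_R .
\end{equation}

\begin{lemma}\label{lem:ranktwo}
Let $u:J_R\to F$ be a natural transformation which is an equivalence at $0$ and $\R$. For every $R$-module $M$, the map
\[
    \Omega^\infty(M\oplus M)\longrightarrow\Nat(J_R,F\otimes M),\qquad
    (m,m')\longmapsto u\otimes m+\bar u\otimes m',
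\]
is an equivalence.
\end{lemma}

\begin{proof}
By \eqref{eq:cofiber} we have $\Nat(J_R,X)\simeq\Omega^\infty\fib(X(0)\to X(\R))$, naturally in $X$. This only sees $X$ in dimensions $0$ and $1$, so we may assume that $F=J_R$ and $u=\id$. The fiber of $S^0\otimes M\to S^\R\otimes M$ is $S(\R)_+\otimes M=M\oplus M$. Its two summands correspond to the two nullhomotopies of $S^0\to S^\R$ given by the positive and the negative half-line. These are the nullhomotopies that classify the identity and the antipodal map of $J$.
\end{proof}

\subsection{The idempotent}

\begin{theorem}\label{thm:rigidity}
Suppose that $\pi_0R=\Z$. Let $F:\Inn\to\Mod(R)$ be symmetric monoidal, and let $u:J_R\to F$ be a natural transformation such that $u_0$ is the unit of $F$ and $u_\R$, $u_{\R^2}$ are equivalences. Then $u$ is an equivalence, and $\Nat^\otimes(J_R,F)$ consists of two contractible components, with underlying transformations $u$ and $\bar u$.
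\end{theorem}

\begin{proof}
Choose a generator $s\in\pi_1J_R(\R)$ and put $t=u(s)$. As both functors are symmetric monoidal, $J_R(\R^n)$ and $F(\R^n)$ are free on the $n$-fold products $s^n$ and $t^n$. Define integers $d_n$ by $u(s^n)=d_nt^n$. Our hypotheses give
\[
    d_0=d_1=1,\qquad d_2=\pm1 .
\]
The map $-\id$ has degree $(-1)^n$ on $S^{\R^n}$, so $\bar u(s^n)=(-1)^nd_nt^n$.

Take $A$ and $\theta$ from Lemma~\ref{lem:algebra}, and let $\lambda,\bar\lambda:A\to R$ be the module maps that correspond to $u,\bar u$. By Lemma~\ref{lem:ranktwo} and the Yoneda lemma,
\[
    (\lambda,\bar\lambda):A\longrightarrow R\oplus R
\]
is an equivalence of modules. We use it as coordinates on the additive group $\pi_0A\cong\Z^2$.

Define $\delta\in\pi_0A$ by $\theta(s)=t\otimes\delta$. Since $\theta$ is monoidal, $\theta(s^n)=t^n\otimes\delta^n$. Applying $\lambda$ and $\bar\lambda$ shows that $\delta^n=(d_n,(-1)^nd_n)$. For $n=0,1,2$ this reads
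\[
    1=(1,1),\qquad\delta=(1,-1),\qquad\delta^2=d_2\cdot 1 .
\]
Let $x=(1,0)$. Then $\delta=2x-1$, and squaring gives
\[
    4(x^2-x)=(d_2-1)\cdot 1 .
\]
The element $(-2,-2)$ is not divisible by $4$. Hence $d_2=1$ and $x^2=x$.

Thus $x$ and $\bar x=1-x=(0,1)$ are complementary idempotents which form a basis of $\pi_*A$ over $\pi_*R$. It follows that the units $R\to A[x^{-1}]$ and $R\to A[\bar x^{-1}]$ are equivalences. An algebra map $A\to R$ inverts exactly one of $x$ and $\bar x$, because the only idempotents in $\Z$ are $0$ and $1$. By (H3), the space $\Map_{\CAlg(R)}(A,R)$ consists of two contractible components. Their underlying module maps send the basis $x,\bar x$ to $1,0$ and to $0,1$, so they are $\lambda$ and $\bar\lambda$. By Lemma~\ref{lem:algebra}, this is the assertion about $\Nat^\otimes(J_R,F)$.

Finally, now that $u$ is monoidal, $u(s^n)=t^n$ for all $n$. So $u$ is an equivalence.
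\end{proof}

\begin{example}\label{ex:sphere}
Take $R=\mathbb S$ and $u=\id$, and let $F$ be $J$ with a second symmetric monoidal structure. The theorem shows that all the structures allowed in our conventions are canonically equivalent. In particular, the one defined by a Smith ideal in \cite{Aretz} agrees with the usual one.
\end{example}

\section{The natural transformation \texorpdfstring{$J\to K^{\gr}\circ\Cl$}{J -> K(Cl)}}\label{sec:transformation}

\subsection{Graded \texorpdfstring{$K$}{K}-theory}
The Clifford algebra $\Cl(V)$ is generated by odd elements $v\in V$ with $v^2=\langle v,v\rangle$, and $\Cl_n=\Cl(\R^n)$. Here is everything we need from \cite{AS}.
\begin{enumerate}
    \item[(K1)] In $\Bim$, the space $\Map(B',B)$ is the classifying space of graded $B$-$B'$-bimodules which are finitely generated projective over $B$ \cite[Thm.~2.101 and Sec.~3]{AS}. Clifford algebras form a symmetric monoidal functor $\Cl:\Inn\to\Bim$, which sends an embedding $U\to V$ to the $\Cl(V)$-$\Cl(U)$-bimodule $\Cl(V)$ \cite[Prop.~3.39]{AS}.
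    \item[(K2)] By definition \cite[Def.~3.42]{AS},
    \[
        k^{ABS}_B=\cofib\bigl(\Map(\Cl_1,B)^{\gp}\longrightarrow\Map(\Cl_0,B)^{\gp}\bigr).
    \]
    The group completions are for direct sum, and the map forgets the right action of $\Cl_1$. (In \cite{AS}, $B$-$\Cl_1$-bimodules are written as modules over $B\mathbin{\hat\otimes}\Cl_1^{\mathrm{op}}=B\mathbin{\hat\otimes}\Cl_{-1}$.) Tensoring with vector spaces makes this a cofiber of $ko$-modules, and $K^{\gr}_B=k^{ABS}_B[\beta^{-1}]$ for the Bott class $\beta\in\pi_8ko$.
    \item[(K3)] The functor $K^{\gr}:\Bim\to\Mod(KO)$ is lax symmetric monoidal, and the map $\Map(\R,-)\to\Omega^\infty K^{\gr}$ sending a module to its class is monoidal. On ungraded algebras $K^{\gr}$ is topological $K$-theory, so $K^{\gr}_\R=KO$ and $K^{\gr}_{\CC}=KU$ \cite[Thm.~B]{AS}.
    \item[(K4)] Let $P\subset\Bim$ be the Picard $\infty$-groupoid of invertible finite-dimensional semisimple super algebras. It contains the Clifford algebras, and $K^{\gr}$ restricts to a symmetric monoidal functor $P\to\Pic(\Mod(KO))$. The loop space $\Omega P$ is the space of graded real lines, so $\pi_iP=0$ for $i>2$ \cite[Thm.~C]{AS}.
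\end{enumerate}
From now on $F=K^{\gr}\circ\Cl$. It is symmetric monoidal by (K1), (K3) and (K4).

\subsection{Construction}
The effect of $\Cl$ on mapping spaces is a commutative square, natural in $V$:
\begin{equation}\label{eq:square}
\begin{tikzcd}
    S(V)=\Inn(\R,V) \ar[r]\ar[d] & \Map(\Cl_1,\Cl(V)) \ar[d]\\
    {*}=\Inn(0,V) \ar[r] & \Map(\Cl_0,\Cl(V)).
\end{tikzcd}
\end{equation}
The bottom map picks out the left module $\Cl(V)$. The top map sends $v$ to the same module, with the generator $f$ of $\Cl_1$ acting by right multiplication by $v$. Apply $\Sigma^\infty_+$ on the left and group completion on the right, and take vertical cofibers. This gives $J(V)\to k^{ABS}_{\Cl(V)}$, and hence a natural transformation of $KO$-modules
\[
    u:J_{KO}\longrightarrow F .
\]
No monoidal structure enters its definition. The component $u_0$ is the class of the module $\R$, which is the unit of $F$ by (K3).

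\subsection{Proof}

\begin{lemma}\label{lem:lowdim}
The maps $u_\R$ and $u_{\R^2}$ are equivalences.
\end{lemma}

\begin{proof}
Let $V=\R^n$ with $n\geq1$, and let $e=e_1$. A graded $\Cl(V)$-module $E$ satisfies $E_1=eE_0$, so $E\mapsto E_0$ is an equivalence onto modules over the even subalgebra $\Cl(V)_{\ev}$. A compatible right action of $\Cl_1$ on $E$ amounts to an $\R$-linear involution $\kappa$ of $E_0$ with $\kappa(az)=(eae)\kappa(z)$ for $a\in\Cl(V)_{\ev}$. The correspondence is given by
\[
    \kappa(z)=ezf,\qquad (z+ew)f=e\kappa(z)+\kappa(w)\qquad(z,w\in E_0).
\]
These equivalences respect topologies, direct sums and tensoring with vector spaces. In these terms, the top map of \eqref{eq:square} sends $v$ to $\Cl(V)_{\ev}$ with the involution $\kappa_v(z)=ezv$.

\emph{Dimension one.} Here $\Cl(V)_{\ev}=\R$, and a vector space with an involution is a pair of vector spaces. So the right column of \eqref{eq:square} group completes to $ko\oplus ko\to ko$. The points $v=\pm e$ go to the line $\R$ with $\kappa_v=\pm1$, and these are the two generators of $ko\oplus ko$. The bottom map picks out the generator of $ko$. Hence both rows become equivalences on tensoring the left column with $ko$. Taking cofibers and inverting $\beta$ shows that $u_\R$ is an equivalence.

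\emph{Dimension two.} We now know that $F(\R^2)\simeq F(\R)^{\otimes2}\simeq\Sigma^2KO$. It therefore suffices to show that $u_{\R^2}$ represents a generator of $\pi_2F(\R^2)$.

Here $\Cl(V)_{\ev}=\CC$ with $i=e_1e_2$, and $eae=\bar a$. So $\kappa$ is a real structure on a complex vector space, and the right column of \eqref{eq:square} group completes to the complexification $ko\to ku$. Thus
\[
    \pi_2F(\R^2)=\pi_2\cofib(KO\to KU)\cong\pi_1\fib(BO\to BU)=\pi_1(U/O),
\]
and $\det^2:U/O\to U(1)$ identifies the last group with $\Z$. Up to sign, the class of $u_{\R^2}$ is the loop $S(V)\to U/O$ determined by \eqref{eq:square}. This loop sends $v$ to the real line in $\CC$ fixed by $\kappa_v$, regarded as a point of $U(1)/O(1)$. For $v=e_1\cos\varphi+e_2\sin\varphi$ we have
\[
    \kappa_v(z)=(eze)(ev)=\bar z\exp(i\varphi),
\]
with fixed line $\R\exp(i\varphi/2)$. On this loop $\det^2=\exp(i\varphi)$, which has degree one.
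\end{proof}

\begin{theorem}\label{thm:main}
The transformations $u$ and $\bar u$ refine to monoidal equivalences $J\otimes KO\simeq K^{\gr}\circ\Cl$ of functors $\Inn\to\Mod(KO)$. Up to contractible choice these are the only monoidal transformations from the first functor to the second. On cores, $u$ gives a commutative square of $\E_\infty$-spaces
\begin{equation}\label{eq:cores}
\begin{tikzcd}
    \bigsqcup_nBO(n) \ar[r,"J"]\ar[d,"\Cl"'] & \Pic(\Sp) \ar[d,"\otimes KO"]\\
    P \ar[r,"K^{\gr}"'] & \Pic(\Mod(KO)).
\end{tikzcd}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lowdim}, Theorem~\ref{thm:rigidity} applies with $R=KO$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Thom spectra}
We use the standard description of orientations as nullhomotopies.

\begin{proposition}[{\cite{ABGHR}, \cite[Sec.~3]{AB}}]\label{prop:thom}
Let $R$ be an $\E_\infty$-ring. A stable vector bundle $\xi:X\to BO$ is $R$-orientable if and only if the composite
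\[
    X\xrightarrow{\ \xi\ }BO\xrightarrow{\ J\otimes R\ }\Pic(\Mod(R))
\]
is nullhomotopic. If $\xi$ is a map of connected $\E_\infty$-spaces, then an $\E_\infty$-nullhomotopy determines an $\E_\infty$-ring map $M\xi\to R$.
\end{proposition}

\subsection{Spin Orientation}

\begin{theorem}\label{thm:orientation}
There are $\E_\infty$-ring maps $M\Spin\to KO$ and $M\Spin^c\to KU$. The $KO$-orientable vector bundles are exactly those admitting a $\Spin$-structure, and the $KU$-orientable ones are exactly those admitting a $\Spin^c$-structure.
\end{theorem}

\begin{proof}
All corners of \eqref{eq:cores} except the top left one are grouplike. So the square extends over the group completion $\Z\times BO$, and $J\otimes KO:BO\to\Pic(\Mod(KO))$ factors through $P$ as an $\E_\infty$-map. Now $B\Spin$ is $2$-connected and $P$ is $2$-truncated. Hence the space of $\E_\infty$-maps $B\Spin\to P$ is contractible, and Proposition~\ref{prop:thom} gives $M\Spin\to KO$.

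For the complex case, evaluate the monoidal transformation of (K3) on the map of commutative algebras $\R\to\CC$ and pass to units. This shows that $\Omega P\to GL_1KO\to GL_1KU$ factors, as an $\E_\infty$-map, through the space $\Map(\R,\CC)^\times\simeq\Z/2\times BU(1)$ of graded complex lines. Thus $J\otimes KU$ on $BO$ factors through the delooping $Q$ of this space, whose only homotopy groups are $\pi_1Q=\Z/2$ and $\pi_3Q=\Z$. The only homotopy group of $B\Spin^c$ in degrees at most $3$ is $\pi_2=\Z$. So the homotopy classes of $\E_\infty$-maps $B\Spin^c\to Q$ form the group $[\Sigma^2H\Z,\Sigma^3H\Z]=0$, and Proposition~\ref{prop:thom} gives $M\Spin^c\to KU$.

In particular, $\Spin$-bundles are $KO$-orientable and $\Spin^c$-bundles are $KU$-orientable. We recall the classical proofs of the converses. The map $BO\to BGL_1KO$ is an isomorphism on $\pi_1$ and $\pi_2$, since it takes the generators to $-1$ and $\eta$. So a $KO$-orientation of $\xi$ trivializes $X\to\tau_{\leq2}BO$, which lifts $\xi$ to $B\Spin$. A $KU$-orientation is also a $ku$-orientation, because $GL_1ku=GL_1KU$. It therefore yields an integral Thom class $T$ which is annihilated by the first $k$-invariant $Sq^3_\Z$ of $ku$. Since $Sq^3_\Z T=W_3(\xi)\,T$, the bundle is oriented with $W_3=0$, and so it admits a $\Spin^c$-structure.
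\end{proof}

\begin{remark}[Comparison with existing orientations]
The monoidal transformation of \cite[Sec.~3.2]{Aretz} has underlying transformation $u$. By Example~\ref{ex:sphere} and the uniqueness in Theorem~\ref{thm:main}, it agrees with ours, and so do the resulting maps $M\Spin\to KO$. That map is identified with the orientations of \cite{AHR,Joachim} in \cite[App.~B]{Aretz}. Nothing above depends on this identification.
\end{remark}

\begin{remark}[Twisted orientations]
The twisted orientations of \cite[Thm.~C]{Aretz} are obtained there by Kan extending the equivalence of Theorem~\ref{thm:B} along $\Cl$, and our proof can be substituted at that point. We do not revisit this deduction, or the classification of bimodule tangential structures in \cite[Thm.~A]{Aretz}.
\end{remark}

\end{document}
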